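\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A transfer principle for the branching random walk -- all events of subexponential probability}
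\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z_n=\sum_{|u|=n}\e^{-V_u}\delta_{V_u}$ be the weighted occupation measure of a branching random walk whose additive martingale converges in mean to $W$, and let $(S_n)$ be the associated random walk. We prove that
$Z_n(B_n)/\Prob(S_n\in B_n)-\pi_nW\to0$ in probability for \emph{every} sequence of Borel sets with $\log\Prob(S_n\in B_n)=o(n)$. The constant $\pi_n$ is given explicitly in terms of the conditioned walk, and no further assumption on the step law is made. This yields a necessary and sufficient condition for convergence to $W$ in $L^1$. Under a moment of order $\gamma>1$ we obtain a non-asymptotic bound of optimal order that is uniform over all sets. Local limit theorems, moderate deviations and heavy-tailed large deviations thus pass from the walk to the branching process all at once. As an application we count the particles below a line up to a factor $1+o(1)$, including the range where the rate function is affine and the mean is off by a ballot-type constant.

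\smallskip
\noindent{\bf Subclass:} MSC: 60J80 $\cdot$ 60F10 $\cdot$ 60G09
\end{abstract}

\section{Introduction}
We show that the first-order behaviour of a branching random walk can be read off from its associated random walk on every event whose probability decays more slowly than exponentially.

Consider a population that descends from one particle at the origin, and in which each particle places its children around its own position according to an independent copy of a point process $\xi$. Write $V_u$ for the position and $|u|$ for the generation of a particle $u$, and suppose that $\bbE[\sum_{|u|=1}\e^{-V_u}]=1$. The random measure
\[
Z_n\coloneqq\sum_{|u|=n}\e^{-V_u}\delta_{V_u}
\]
then has as its mean the law at time $n$ of a random walk $(S_n)$, the \emph{associated random walk}. Its total mass $W_n$ is Biggins' martingale, with limit $W$.

A long line of work, going back to a question of Harris \cite{Har63}, establishes for particular sets $B_n$ that
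\begin{equation}\label{eq:goal}
Z_n(B_n)=W\,\Prob(S_n\in B_n)(1+o(1)).
\end{equation}
Central and local limit theorems are due to Asmussen and Kaplan \cite{AK76} and Biggins \cite{Big90}, local large deviations to Biggins \cite{Big79,Big92}, and Edgeworth expansions to Gr\"ubel and Kabluchko \cite{GK17}, among others. Recently Stonner \cite{Sto26} proved \eqref{eq:goal} in $L^1$ for half-lines in the range of Nagaev's theorem \cite{Nag79}, when the steps have a regularly varying tail and finite variance. Each of these results starts from a known asymptotic formula for $\Prob(S_n\in B_n)$ and inherits the hypotheses of that formula.

It turns out that no such formula is needed. If $\bbE[W]=1$ and $\log\Prob(S_n\in B_n)=o(n)$, then
\begin{equation}\label{eq:preview}
\frac{Z_n(B_n)}{\Prob(S_n\in B_n)}-\pi_nW\longrightarrow0\quad\text{in probability}
\end{equation}
with explicit deterministic constants $\pi_n$ (Theorem \ref{thm:main}). The sets and the step law are arbitrary. Under the moment condition used in \cite{Sto26}, and nothing else, we have $\pi_n\to1$. In fact, for all $n$ and all Borel sets $B$ with $p\coloneqq\Prob(S_n\in B)>0$,
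\begin{equation}\label{eq:preview2}
\bbE\Big|\frac{Z_n(B)}{p}-W\Big|\le C\sqrt{\frac{1+\log(1/p)}{n}}
\end{equation}
(Theorem \ref{thm:rate}). Without that condition $\pi_n$ can have any limit in $[0,1]$, even in the classical model with independent displacements (Corollary \ref{cor:count}).

The explanation is exchangeability. Conditioning on $\{S_n\in B_n\}$ costs $o(n)$ in entropy, and this cost is shared equally among the $n$ steps. The first steps do not feel it, which produces the factor $W$. Later on the conditioned walk may do something drastic, such as a big jump. Either this makes the path too heavy to be found in a typical tree, or the path remains exponentially light and a law of large numbers applies. We show that borderline paths are negligible, and $\pi_n$ is the probability of the second alternative.

\subsection{Notation and overview}
We write $x^+=\max\{x,0\}$, $x^-=(-x)^+$ and $\log_+x=(\log x)^+$. The letter $C$ stands for finite constants that depend only on the law of $\xi$ and on fixed parameters, and that may change from line to line.

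Section \ref{sec:results} contains the model, the results and examples. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, with a summary in Section \ref{sec:overview}, and Theorem \ref{thm:rate} in Section \ref{sec:rate}. The constant $\pi_n$ is evaluated in Section \ref{sec:constant}.

\section{Model setup and main results}\label{sec:results}
\subsection{Branching random walk}
Let $\xi=\sum_{j=1}^N\delta_{X_j}$ be a point process on $\R$, where $N$ may be zero or infinite. Let $\xi_u=\sum_{j=1}^{N(u)}\delta_{X_j(u)}$, $u\in\bigcup_{n\ge0}\N^n$, be independent copies of $\xi$. The root $\varnothing$ is a particle with $V_\varnothing=0$. A particle $u$ has the children $uj$, $j\le N(u)$, with $V_{uj}=V_u+X_j(u)$. Sums over $|u|=n$ run over the particles of generation $n$. We write $u|k$ for the ancestor of $u$ in generation $k$, and $\F_k\coloneqq\sigma(\xi_u:|u|<k)$. Put
\[
m(\theta)\coloneqq\bbE\Big[\sum_{j=1}^N\e^{-\theta X_j}\Big],\qquad
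W_n\coloneqq\sum_{|u|=n}\e^{-V_u},\qquad
[W_1]_u\coloneqq\sum_{j=1}^{N(u)}\e^{-X_j(u)}.
\]
Except in Corollary \ref{cor:count} we assume $m(1)=1$. Then $(W_n)$ is a martingale, and we denote its almost sure limit by $W$.

For each step of an ancestral line we record the displacement and the weight of the family in which the step is made:
\[
\omega_k(u)\coloneqq\big(V_{u|k}-V_{u|k-1},\ \log[W_1]_{u|k-1}\big)\in\X\coloneqq\{(x,y)\in\R^2:x+y\ge0\},\qquad1\le k\le|u|.
\]
For a measurable function $f$ on $\X^n$ we abbreviate $f(u)\coloneqq f(\omega_1(u),\dots,\omega_n(u))$ and set
\[
Z_n[f]\coloneqq\sum_{|u|=n}\e^{-V_u}f(u).
\]

Under $\Prob$, let $\omega_k=(\zeta_k,\eta_k)$, $k\ge1$, be independent copies of a pair $(\zeta,\eta)$ with
\[
\E[f(\zeta,\eta)]=\bbE\Big[\sum_{j=1}^N\e^{-X_j}f(X_j,\log W_1)\Big].
\]
We regard functions on $\X^n$ as functions of $\omega_1,\dots,\omega_n$. The associated random walk is $S_n\coloneqq\zeta_1+\dots+\zeta_n$, and $c\coloneqq\E[\zeta]$ whenever this exists. Finally, let
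\[
G_k\coloneqq\eta_k-S_{k-1}\ge-S_k,\qquad\Lambda_n\coloneqq\max_{1\le k\le n}G_k,\qquad\Lambda_\infty\coloneqq\sup_{k\ge1}G_k.
\]
Along the line of a particle $u$, the number $\e^{G_k(u)}$ is the total weight of $u|k$ and its siblings. In particular,
\begin{equation}\label{eq:GW}
\e^{\Lambda_n(u)}\le\sup_kW_k.
\end{equation}

\subsection{Assumptions, examples and result statements}
Our basic assumption is that the process is supercritical and $W$ is non-degenerate:
\begin{equation}\label{A1}\tag{A1}
m(1)=1,\qquad\bbE[N]>1,\qquad\bbE[W]=1.
\end{equation}
If $m(1)=1$, $\bbE[N]>1$ and $c$ is finite, then $\bbE[W]=1$ if and only if $c>0$ and $\bbE[W_1\log_+W_1]<\infty$ \cite{Big77a,Lyo97}; see \cite{AI09} for the general criterion. The quantitative result uses the stronger assumption
\begin{equation}\label{A2}\tag{A2}
m(1)=1,\quad\text{and}\quad\bbE[W_1^\gamma]<\infty,\ m(\gamma)<1\quad\text{for some }\gamma\in(1,2].
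\end{equation}

\begin{Def}
A \emph{symmetric density} of order $n$ is a measurable function $g:\X^n\to[0,\infty)$ that is invariant under permutations of its $n$ arguments and satisfies $\E[g]=1$. Its entropy is $H(g)\coloneqq\E[g\log g]$. We write $\Prob^g$ for the measure with density $g$ with respect to $\Prob$. A sequence $(g_n)$ is \emph{admissible} if $g_n$ is a symmetric density of order $n$ and $H(g_n)=o(n)$. For such a sequence we write $\Prob_n\coloneqq\Prob^{g_n}$, with expectation $\E_n$.
\end{Def}

\begin{Exa}\label{exa:densities}
(a) If $p=\Prob(S_n\in B)>0$, then $g=\1_B(S_n)/p$ has entropy $\log(1/p)$. Here $Z_n[g]=Z_n(B)/p$ and $\Prob^g=\Prob(\,\cdot\mid S_n\in B)$.

(b) Let $N_n(y)\coloneqq\#\{|u|=n:V_u\le y\}$. If $\bbE[N_n(y)]>0$, then $g=\e^{S_n}\1\{S_n\le y\}/\bbE[N_n(y)]$ is a symmetric density with
\[
Z_n[g]=N_n(y)/\bbE[N_n(y)]\qquad\text{and}\qquad H(g)\le y-\log\bbE[N_n(y)].
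\]

(c) Events concerning the largest step, the number of big jumps or the empirical distribution of the steps are symmetric as well.
\end{Exa}

\begin{Thm}\label{thm:main}
Assume \eqref{A1}. Then $\Lambda_\infty<\infty$ almost surely. Fix $K_0\ge0$ with $\Prob(\Lambda_\infty\le K_0)>0$. Let $(g_n)$ be admissible and put
\[
\pi_n(\varphi)\coloneqq\frac{\E_n[\varphi;\,\Lambda_n\le K_0]}{\Prob(\Lambda_\infty\le K_0)},\qquad\pi_n\coloneqq\pi_n(1).
\]
\begin{enumerate}[(a)]
\item We have $\limsup_n\pi_n\le1$, and $Z_n[g_n]-\pi_nW\to0$ in probability.
\item More generally, let $\varphi_n:\X^n\to[0,1]$ be measurable and symmetric in its first $J_n$ arguments, where $J_n\to\infty$. Then $Z_n[g_n\varphi_n]-\pi_n(\varphi_n)W\to0$ in probability.
\item The following are equivalent:
\[
Z_n[g_n]\to W\text{ in }L^1;\qquad\pi_n\to1;\qquad\lim_{K\to\infty}\limsup_{n\to\infty}\Prob_n(\Lambda_n>K)=0.
\]
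If they hold, then $\pi_n(\varphi_n)-\E_n[\varphi_n]\to0$ in (b).
\end{enumerate}
\end{Thm}

Parts (b) and (c) transfer conditional limit theorems. When $\pi_n\to1$, the ancestral line of a particle sampled from the restriction of $Z_n$ to $B_n$ behaves like the walk conditioned on $S_n\in B_n$. For instance, it makes one big jump at a uniformly distributed time whenever the conditioned walk does.

The constant can often be computed. Call a function $\psi\ge0$ on $\X$ \emph{uniformly integrable along} $(g_n)$ if
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\E_n[(\psi(\omega_1)-R)^+]=0.
\]

\begin{Prop}\label{prop:constant}
Assume \eqref{A1} and let $(g_n)$ be admissible.
\begin{enumerate}[(a)]
\item If $\eta^+$ is uniformly integrable along $(g_n)$, then $\pi_n\to1$.
\item If $\zeta^+$ and $\zeta+\eta$ are uniformly integrable along $(g_n)$, then $0<c<\infty$ and
\[
\pi_n=\frac{\E_n[S_n^+]}{cn}+o(1).
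\]
\end{enumerate}
\end{Prop}

Since $\E[\eta^+]=\bbE[W_1\log_+W_1]$, the hypothesis of (a) is the $L\log L$ condition for the conditioned step. The next theorem describes when $\pi_n\to1$ holds for all admissible sequences simultaneously. It contains \eqref{eq:preview2}.

\begin{Thm}\label{thm:rate}
Assume \eqref{A2}. There is a constant $C$ such that, for every $n\ge1$ and every symmetric density $g$ of order $n$,
\begin{equation}\label{eq:rate}
\bbE\big|Z_n[g]-W\big|\le C\sqrt{\frac{1+H(g)}{n}}.
\end{equation}
Conversely, if \eqref{A1} holds, $\E|\zeta|<\infty$, and $Z_n[g_n]\to W$ in $L^1$ for every admissible sequence, then \eqref{A2} holds.
\end{Thm}

Our main application sharpens Biggins' theorem \cite{Big77b} on the growth rate of $N_n(xn)$ to an asymptotic equivalence, under the Kesten--Stigum condition alone. Here $m(1)=1$ is not assumed. We write $W(\theta)$ for the limit of $m(\theta)^{-n}\sum_{|u|=n}\e^{-\theta V_u}$, and $m'(\theta)\coloneqq-\bbE[\sum_jX_j\e^{-\theta X_j}]$.

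\begin{Cor}\label{cor:count}
Let the $X_j$ be independent copies of a random variable $X$, independent of $N$. Suppose that $\bbE[N]>1$, $\bbE[N\log_+N]<\infty$ and $m(\theta)<\infty$ for some $\theta>0$. Let $y_n/n\to x$, where
\[
-\inf_{\theta>0}\frac{\log m(\theta)}{\theta}<x<\bbE[X],
\]
and let $\theta>0$ minimize $\theta x+\log m(\theta)$. Then $\bbE[W(\theta)]=1$ and
\[
\frac{N_n(y_n)}{\bbE[N_n(y_n)]}\longrightarrow\frac{\theta x+\log m(\theta)}{\log m(\theta)-\theta m'(\theta)/m(\theta)}\,W(\theta)\quad\text{in probability.}
\]
\end{Cor}

The lower bound on $x$ is the speed of the leftmost particle. If $m$ is finite somewhere to the right of $\theta$, the constant equals one; this is the range treated, almost surely and under stronger hypotheses, in \cite{Big79,Big92}. The constant is smaller than one where the rate function is affine. This happens at the first-order phase transition, for which the leftmost particle was studied in \cite{BHM18,CH26} with regularly varying and stretched exponential tails. Corollary \ref{cor:count} needs no regularity of the tail.

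\begin{Exa}\label{exa:applications}
(a) \emph{Heavy tails.} Assume \eqref{A2} and $c<\infty$. By the weak law of large numbers, for large $n$ and all $t$,
\[
\Prob(S_n>nc+t)\ge\tfrac12\Prob(\zeta>t+c+n).
\]
Hence \eqref{eq:goal} holds in $L^1$ for $B_n=(nc+t_n,\infty)$, $t_n\ge0$, as soon as $\log\Prob(\zeta>t_n+c+n)=o(n)$. For regularly varying tails this allows every sequence with $\log_+t_n=o(n)$. It contains case (I) of the main theorem of \cite{Sto26}, and it also covers infinite variance and the transition zone around $\sqrt{n\log n}$. For Weibull tails of index $\beta<1$ it allows $t_n=o(n^{1/\beta})$. In the same way, \eqref{eq:preview2} transfers the local and global big-jump asymptotics of \cite{DDS08} wherever the probabilities are subexponential in $n$.

(b) \emph{No regularity.} Assume \eqref{A2}, $c<\infty$ and $m(\theta)=\infty$ for all $\theta<1$. As explained in \cite{Sto26}, this situation can arise from Crump--Mode--Jagers processes without a Malthusian parameter. The Cram\'er rate function of $(S_n)$ vanishes on $[c,\infty)$. So if $y_n/n\to x>c$, then $\bbE[N_n(y_n)]=\e^{xn+o(n)}$, and Example \ref{exa:densities}(b) gives $N_n(y_n)/\bbE[N_n(y_n)]\to W$ in $L^1$.

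(c) \emph{Local limits under $L\log L$.} Assume \eqref{A1} and $\bbE[W_1\log_+W_1]<\infty$. Suppose that $\zeta$ is non-lattice and that $(S_n-b_n)/a_n$ converges in law to a stable law with density $\rho$. Stone's theorem \cite[Section 8.4]{BGT87} states that, for a bounded interval $I$,
\[
a_n\Prob(S_n\in y+I)=|I|\,\rho((y-b_n)/a_n)+o(1)\quad\text{uniformly in }y.
\]
Let $|I|>0$, $\rho(z)>0$ and $B_n=b_n+za_n+I$. Then $\Prob(S_{n-1}\in B_n-x)/\Prob(S_n\in B_n)$ is bounded uniformly in $x$ and large $n$, so Proposition \ref{prop:constant}(a) applies. Thus $a_nZ_n(B_n)\to|I|\rho(z)W$ in $L^1$.
\end{Exa}

\begin{Rem}\label{rem:final}
(a) The order of the bound \eqref{eq:rate} is optimal, and $o(n)$ cannot be replaced by $O(n)$ in Theorem \ref{thm:main}. See Appendix \ref{app:sharp}.

(b) The proofs do not change if each child carries an additional mark that is appended to $\omega_k$. In particular, Theorems \ref{thm:main} and \ref{thm:rate} apply to branching random walks in $\R^d$, with $V_u$ an affine function of position and generation.

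(c) We prove convergence in probability and in $L^1$, so our results do not imply the almost sure statements cited above. Nor do they cover case (II) of \cite{Sto26} for exponentially growing $t_n$. It is shown there that \eqref{eq:goal} can fail for rapidly growing $t_n$ without an additional hypothesis.
\end{Rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Preliminaries}
For an integrable $f$ on $\X^n$ and $0\le k\le n$, let $\Pi_kf$ be the function on $\X^k$ obtained by integrating out the last $n-k$ arguments under $\Prob$. The branching property gives the many-to-one formula (see \cite{Shi15}) in the form
\begin{equation}\label{eq:m21}
\bbE\big[Z_n[f]\,\big|\,\F_k\big]=Z_k[\Pi_kf].
\end{equation}
In particular, $\bbE[Z_n[f]]=\E[f]$ and $\bbE|Z_n[f]|\le\E|f|$.

We use three standard inequalities. For a probability density $g$ and a function $\Phi$ with $\E[g\Phi^-]<\infty$,
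\begin{equation}\label{eq:DV}
\E[g\Phi]\le H(g)+\log\E[\e^\Phi].
\end{equation}
Pinsker's inequality states that $\E|g-1|\le\sqrt{2H(g)}$. Finally, by von Bahr and Esseen \cite{vBE65}, martingale differences $D_i$ satisfy
\begin{equation}\label{eq:vBE}
\bbE\Big|\sum_iD_i\Big|^q\le2\sum_i\bbE|D_i|^q,\qquad1\le q\le2.
\end{equation}

The following bound goes back to Csisz\'ar \cite{Csi84}.

\begin{Lemma}\label{lem:marginal}
If $g$ is a symmetric density of order $n$ and $1\le k\le n$, then $H(\Pi_kg)\le2kH(g)/n$. In particular, $\E|\Pi_kg_n-1|\to0$ for each fixed $k$ if $(g_n)$ is admissible.
\end{Lemma}
\begin{proof}
Let $\Phi$ be the sum of $\log\Pi_kg$ evaluated on $\lfloor n/k\rfloor\ge n/(2k)$ disjoint blocks of length $k$. Then $\E[\e^\Phi]=1$ and, by symmetry, $\E[g\Phi]=\lfloor n/k\rfloor H(\Pi_kg)$. Now apply \eqref{eq:DV} and Pinsker's inequality.
\end{proof}

\begin{Lemma}\label{lem:finite}
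Under \eqref{A1}, almost surely $\Lambda_\infty<\infty$ and $S_k\to\infty$.
\end{Lemma}
\begin{proof}
By \eqref{eq:m21} and \eqref{eq:GW}, $\Prob(\Lambda_n>K)\le\bbE[W_n;\,\sup_kW_k>\e^K]$. As $(W_n)$ is uniformly integrable, this tends to zero as $K\to\infty$, uniformly in $n$. So $\Lambda_\infty<\infty$, and therefore $\inf_kS_k>-\infty$. Since $\bbE[N]>1$, the step $\zeta$ is not almost surely zero. A non-trivial random walk that is bounded below drifts to $+\infty$.
\end{proof}

\subsection{Overview}\label{sec:overview}
By \eqref{eq:GW}, with high probability the tree contains only lines with $\Lambda_n\le K$. Truncating along the line in this way is familiar from the proof of the $L\log L$ theorem in \cite{Lyo97}. The difficulty is that we know nothing about the conditioned walk except exchangeability and an entropy bound.

Part 1 extracts two facts from this information: under $\Prob_n$ the densities $\Pi_kg_n$ grow subexponentially in $k$, and on $\{\Lambda_n\le K\}$ the sequence $G_k$ decreases linearly. Both proofs use greedy coverings of the kind employed in ergodic theory \cite{KW82,OW83}. In Part 2 the two facts give a second moment bound, which replaces $Z_n[\,\cdot\,]$ by its conditional expectation given a fixed generation. In Part 3 a Hewitt--Savage argument identifies this conditional expectation.

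\subsection{Proof of Theorem \ref{thm:main} -- Part 1: Two covering lemmas}
The first lemma is a union bound that survives the change of measure.

\begin{Lemma}\label{lem:pack}
Let $g$ be a symmetric density of order $n$, let $A_k\subseteq\X^k$ be measurable for $1\le k\le n$, and let $\lambda>0$. With $r\coloneqq\sum_{k=1}^n\e^{\lambda k}\Prob(A_k)$,
\[
\Prob^g\big((\omega_1,\dots,\omega_k)\in A_k\text{ for some }k\le n\big)\le\frac4\lambda\Big(\frac{H(g)}n+r\Big).
\]
\end{Lemma}
\begin{proof}
Let $A$ be the event that this happens for some $k\le n/2$, and $A'$ the event that it happens for some $k>n/2$.

Call $\{i+1,\dots,i+k\}\subseteq\{1,\dots,n\}$ a \emph{bad block} if $(\omega_{i+1},\dots,\omega_{i+k})\in A_k$. Let $T$ be the largest total length of a family of disjoint bad blocks. Bound $\e^{\lambda T}$ by the sum, over all such families, of $\e^{\lambda\cdot\text{total length}}$. Disjoint blocks are independent under $\Prob$, and at most one block of a family starts at each site. Hence $\E[\e^{\lambda T}]\le(1+r)^n$, and \eqref{eq:DV} gives
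\[
\lambda\,\E[gT]\le H(g)+nr.
\]
Consider the sites among $1,\dots,\lceil n/2\rceil$ at which a bad block of length at most $n/2$ starts. Choose such a block at the leftmost of these sites, then one at the leftmost of these sites not yet covered, and so on. The chosen blocks are disjoint and cover all these sites, so there are at most $T$ of them. By exchangeability, each of the $\lceil n/2\rceil$ candidates is such a site with $\Prob^g$-probability $\Prob^g(A)$. Thus $\frac n2\Prob^g(A)\le\E[gT]$.

For $A'$, apply \eqref{eq:DV} to $\Phi=\frac{\lambda n}2\1_{A'}$. Since $\E[\e^\Phi]\le1+r$, we get $\frac{\lambda n}2\Prob^g(A')\le H(g)+r$. Adding the two bounds proves the lemma.
\end{proof}

The second lemma excludes borderline paths. It uses no entropy bound.

\begin{Lemma}\label{lem:gap}
Let $(\omega_1,\dots,\omega_n)$ be an exchangeable sequence in $\X$ under some law $\Prob'$. For $K\ge0$, $\delta>0$ and integers $J\ge1$, $1\le L\le n$,
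\[
\Prob'\big(\Lambda_n\le K,\ G_k>-\delta k\text{ for some }J<k\le n\big)\le\Prob'(S_L<K+1)+2L\Big(\delta+\frac{K+1}J\Big).
\]
\end{Lemma}
\begin{proof}
Extend the sequence to $\mathbb Z$ with period $n$, and extend $S$ by $S_i-S_{i-1}=\zeta_i$. Put $G^{i}_k\coloneqq\eta_{i+k}-(S_{i+k-1}-S_i)$. Call $i\in\mathbb Z$ \emph{marked} if
\begin{enumerate}[(i)]
\item $G^i_k\le K$ for all $1\le k\le n$,
\item $G^i_k>-\delta k$ for some $k=k(i)\in(J,n]$,
\item $S_i-S_{i-L}\ge K+1$.
\end{enumerate}
It suffices to show that $\Prob'(0\text{ is marked})\le2L(\delta+(K+1)/J)$.

Let $i$ be marked and $k=k(i)$. We count the marked points in the window $[i,i+k)$. If $i'$ is one of them, then (i) for $i'$ gives
\[
K\ge G^{i'}_{i+k-i'}=G^i_k+S_{i'}-S_i,
\]
so that $S_{i'}\le S_i+K+\delta k$. Since $\eta\ge-\zeta$, property (i) also gives $S_{i'+t}\ge S_{i'}-K$ for $0\le t\le n$. Therefore, if $i''\ge i'+L$ is another marked point in the window, (iii) yields
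\[
S_{i''}\ge S_{i''-L}+K+1\ge S_{i'}+1.
\]
Let $i_0=i$, and let $i_{j+1}$ be the first marked point of the window that is at least $i_j+L$. Then $S_{i_j}\ge S_i+j$, so this sequence has at most $K+\delta k+1$ terms. The intervals $[i_j,i_j+L)$ cover the marked points of the window. Hence the window contains at most $Lk(\delta+(K+1)/J)$ marked points.

Now cover the marked points of $[0,n)$ by disjoint windows, always opening the next window at the leftmost marked point not yet covered. These windows lie in $[0,2n)$. So $[0,n)$ contains at most $2nL(\delta+(K+1)/J)$ marked points. By exchangeability their expected number is $n\Prob'(0\text{ is marked})$.
\end{proof}

Assume \eqref{A1} and let $(g_n)$ be admissible. By Lemmas \ref{lem:marginal} and \ref{lem:finite}, $\Prob_n(S_L<K+1)$ converges to $\Prob(S_L<K+1)$, which is small for large $L$. Lemma \ref{lem:gap} therefore gives, for every $K\ge0$,
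\begin{equation}\label{eq:gap}
\lim_{\substack{J\to\infty\\ \delta\downarrow0}}\ \limsup_{n\to\infty}\Prob_n\big(\Lambda_n\le K,\ G_k>-\delta k\text{ for some }J<k\le n\big)=0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} -- Part 2: A weak law of large numbers}
\begin{Lemma}\label{lem:mart}
For $q\in[1,2]$, $0\le L\le n$ and integrable $f$ on $\X^n$,
\[
\bbE\big|Z_n[f]-Z_L[\Pi_Lf]\big|^q\le16\sum_{k=L+1}^n\E\big[\e^{(q-1)G_k}|\Pi_kf|^q\big].
\]
\end{Lemma}
\begin{proof}
By \eqref{eq:m21}, $(Z_k[\Pi_kf])_{k\le n}$ is a martingale. Its $k$-th increment is
\[
\sum_{|u|=k-1}\big(T_u-\bbE[T_u\mid\F_{k-1}]\big),\qquad T_u\coloneqq\sum_{j\le N(u)}\e^{-V_{uj}}\,\Pi_kf(uj).
\]
Given $\F_{k-1}$ the summands are independent and centered. Apply \eqref{eq:vBE} once across generations and once within each generation; infinite sums are handled by Fatou's lemma. This bounds the left-hand side by $4\cdot2^q\sum_k\bbE[\sum_{|u|=k-1}|T_u|^q]$.

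The children of $u$ have total weight $\e^{G_k(uj)}$, which does not depend on $j$. So Jensen's inequality gives
\[
|T_u|^q\le\sum_{j\le N(u)}\e^{-V_{uj}}\,\e^{(q-1)G_k(uj)}|\Pi_kf(uj)|^q,
\]
and \eqref{eq:m21} completes the proof.
\end{proof}

\begin{Lemma}\label{lem:wlln}
For every $\delta>0$ there is $C_\delta<\infty$ with the following property. If $g$ is a symmetric density of order $n$, $f$ is measurable with $0\le f\le g$, and $1\le L\le n$, then
\[
\bbE\big|Z_n[f]-Z_L[\Pi_Lf]\big|\le2\,\E\big[f;\ G_k>-2\delta k\text{ for some }L<k\le n\big]+C_\delta\Big(\frac{H(g)}n+\e^{-\delta L/2}\Big).
\]
\end{Lemma}
\begin{proof}
Let $\tilde f$ be the restriction of $f$ to the event that $G_k\le-2\delta k$ and $\Pi_kg\le\e^{\delta k}$ for all $L<k\le n$. Replacing $f$ by $\tilde f$ changes the left-hand side by at most $2\E[f-\tilde f]$. Markov's inequality gives $\Prob(\Pi_kg>\e^{\delta k})\le\e^{-\delta k}$. Hence, by Lemma \ref{lem:pack} with $\lambda=\delta/2$,
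\[
\Prob^g\big(\Pi_kg>\e^{\delta k}\text{ for some }L<k\le n\big)\le\frac8\delta\Big(\frac{H(g)}n+\sum_{k>L}\e^{-\delta k/2}\Big).
\]
So $2\E[f-\tilde f]$ is bounded by an expression of the claimed form.

For $L<k\le n$ we have $\Pi_k\tilde f\le\Pi_kg\cdot\1\{G_k\le-2\delta k,\ \Pi_kg\le\e^{\delta k}\}$. Thus
\[
\E\big[\e^{G_k}(\Pi_k\tilde f)^2\big]\le\e^{-\delta k}\,\E[\Pi_kg]=\e^{-\delta k}.
\]
Lemma \ref{lem:mart} with $q=2$ now gives $\bbE|Z_n[\tilde f]-Z_L[\Pi_L\tilde f]|\le4(\sum_{k>L}\e^{-\delta k})^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} -- Part 3: Conclusion}
Let $(g_n)$ and $(\varphi_n)$ be as in the theorem. We first show that the event $\{\Lambda_n\le K\}$ splits into an early part and an asymptotically independent late part.

\begin{Lemma}\label{lem:split}
We have $\pi_n(\varphi_n)\le\E_n[\varphi_n]+o(1)$. Moreover, for all $K\ge0$ and $L\ge1$,
\begin{equation}\label{eq:split}
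\sup_\psi\Big|\E_n[\psi\varphi_n;\,\Lambda_n\le K]-\pi_n(\varphi_n)\,\E[\psi;\,\Lambda_\infty\le K]\Big|\longrightarrow0,
\end{equation}
where the supremum is over all measurable $\psi:\X^L\to[-1,1]$.
\end{Lemma}
\begin{proof}
Fix $L\le M\le J$ and let $n$ be so large that $J\le J_n$. Put
\[
\Gamma_J\coloneqq\{G_k\le0\text{ for all }J<k\le n\},\qquad q_{n,J}\coloneqq\E_n[\varphi_n;\,\Gamma_J].
\]
The function $g_n\varphi_n\1_{\Gamma_J}$ is symmetric in its first $J$ arguments. Given $\chi:\X^M\to[-1,1]$, let $\bar\chi$ be its average over $\lfloor J/M\rfloor$ disjoint blocks of $\{1,\dots,J\}$. Then $\E_n[\chi\varphi_n;\Gamma_J]=\E_n[\bar\chi\varphi_n;\Gamma_J]$, and so
\begin{equation}\label{eq:HS}
\big|\E_n[\chi\varphi_n;\,\Gamma_J]-q_{n,J}\E[\chi]\big|\le\E_n\big|\bar\chi-\E[\chi]\big|\le\lfloor J/M\rfloor^{-1/2}+2\,\E|\Pi_Jg_n-1|.
\end{equation}

Since $K\ge0$, the symmetric difference of $\{\Lambda_n\le K\}$ and $\Gamma_J\cap\{\Lambda_M\le K\}$ is contained in
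\[
\big(\{\Lambda_n\le K\}\setminus\Gamma_J\big)\cup\{\Lambda_M\le K<\Lambda_J\}.
\]
Use \eqref{eq:HS} with $\chi=\psi\1\{\Lambda_M\le K\}$, together with Lemma \ref{lem:marginal}. This yields
\begin{multline*}
\limsup_{n\to\infty}\sup_\psi\big|\E_n[\psi\varphi_n;\,\Lambda_n\le K]-q_{n,J}\E[\psi;\,\Lambda_\infty\le K]\big|\\
\le\limsup_{n\to\infty}\Prob_n\big(\{\Lambda_n\le K\}\setminus\Gamma_J\big)+\lfloor J/M\rfloor^{-1/2}+2\,\Prob(\Lambda_M\le K<\Lambda_\infty).
\end{multline*}
Let $J\to\infty$, using \eqref{eq:gap}, and then $M\to\infty$. As the left-hand side does not depend on $M$, it tends to zero as $J\to\infty$. The special case $\psi=1$, $K=K_0$ shows that
\[
\lim_{J\to\infty}\limsup_{n\to\infty}|q_{n,J}-\pi_n(\varphi_n)|=0.
\]
This gives \eqref{eq:split}. The first claim follows because $q_{n,J}\le\E_n[\varphi_n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finiteness of $\Lambda_\infty$ is Lemma \ref{lem:finite}, and $\limsup_n\pi_n\le1$ is contained in Lemma \ref{lem:split}. We prove (b), which includes (a).

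Fix $K\ge0$ and $\eps>0$, and put $f_n\coloneqq g_n\varphi_n\1\{\Lambda_n\le K\}$. By \eqref{eq:gap} and Lemma \ref{lem:wlln} there is $\delta>0$ such that, for all large $L$,
\[
\limsup_{n\to\infty}\bbE\big|Z_n[f_n]-Z_L[\Pi_Lf_n]\big|\le\eps+C_\delta\e^{-\delta L/2}.
\]
Statement \eqref{eq:split} says that
\[
\Pi_Lf_n-\pi_n(\varphi_n)\,\Prob(\Lambda_\infty\le K\mid\omega_1,\dots,\omega_L)\longrightarrow0\quad\text{in }L^1(\Prob).
\]
Hence, by \eqref{eq:m21},
\[
\limsup_{n\to\infty}\bbE\big|Z_L[\Pi_Lf_n]-\pi_n(\varphi_n)W_L\big|\le\Prob(\Lambda_\infty>K).
\]
Since $W_L\to W$ in $L^1$, letting $L\to\infty$ and then $\eps\downarrow0$ gives
\[
\limsup_{n\to\infty}\bbE\big|Z_n[f_n]-\pi_n(\varphi_n)W\big|\le\Prob(\Lambda_\infty>K).
\]
By \eqref{eq:GW} and Doob's inequality, $Z_n[f_n]=Z_n[g_n\varphi_n]$ outside an event of probability at most $\e^{-K}$. Letting $K\to\infty$ proves (b).

For (c), recall that $Z_n[g_n]$ and $W$ are non-negative with mean one. So $Z_n[g_n]\to W$ in $L^1$ is equivalent to convergence in probability, and by (a) this is equivalent to $\pi_n\to1$. Taking $\psi=\varphi_n=1$ in \eqref{eq:split} shows that
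\[
\lim_{K\to\infty}\liminf_{n\to\infty}\Prob_n(\Lambda_n\le K)=\liminf_{n\to\infty}\pi_n,
\]
which gives the second equivalence. For the last claim, apply the first statement of Lemma \ref{lem:split} to $\varphi_n$ and to $1-\varphi_n$, and use $\pi_n(\varphi_n)+\pi_n(1-\varphi_n)=\pi_n\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}
Assume \eqref{A2} and put $\eps\coloneqq(1+H(g))/n$. The left-hand side of \eqref{eq:rate} is at most $2$, so we may assume that $\eps$ is smaller than a suitable constant. By independence,
\begin{equation}\label{eq:expG}
\E\big[\e^{(\gamma-1)G_k}\big]=\bbE[W_1^\gamma]\,m(\gamma)^{k-1}.
\end{equation}

\medskip\noindent\textbf{Step 1:} \emph{Reduction to a generation of order $\log(1/\eps)$.}

Choose $\delta>0$ with $m(\gamma)\e^{2(\gamma-1)\delta}\le\e^{-\delta}$. Then $\Prob(G_k>-2\delta k)\le C\e^{-\delta k}$ by \eqref{eq:expG}. Let $L\coloneqq\lceil2\delta^{-1}\log(1/\eps)\rceil$. For small $\eps$ we have $L\le1/\eps\le n$. Apply Lemma \ref{lem:wlln} with $f=g$, and bound its first term by Lemma \ref{lem:pack} with $\lambda=\delta/2$. This gives
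\[
\bbE\big|Z_n[g]-Z_L[\Pi_Lg]\big|\le C\Big(\frac{H(g)}n+\e^{-\delta L/2}\Big)\le C\eps.
\]
The first inequality, applied to the constant density $1$ of arbitrarily large order, together with Fatou's lemma gives $\bbE|W-W_L|\le C\eps$. It remains to estimate $Z_L[h-1]$, where $h\coloneqq\Pi_Lg$.

\medskip\noindent\textbf{Step 2:} \emph{Splitting the density.}

Let $a\coloneqq(h-1)\1\{h\le2\}$ and $b\coloneqq(h-1)\1\{h>2\}$. For $t\ge0$ we have
\[
t\log t-t+1\ge\tfrac13\min\{(t-1)^2,|t-1|\}.
\]
So Lemma \ref{lem:marginal} gives $\E[a^2]+\E[b]\le3H(h)\le6L\eps$. Put $f\coloneqq a-\E[a]$. Then $h-1=f+(b-\E[b])$, and
\[
\bbE\big|Z_L[b-\E[b]]\big|\le2\,\E[b]\le12L\eps\le C\sqrt\eps.
\]

\medskip\noindent\textbf{Step 3:} \emph{The square integrable part.}

The function $f$ is centered and symmetric in its $L$ arguments. For $1\le k\le L$, its conditional expectations given $\lfloor L/k\rfloor$ disjoint blocks of length $k$ are its projections onto mutually orthogonal subspaces of $L^2(\Prob)$, and they all have the same norm. Therefore
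\[
\E[(\Pi_kf)^2]\le\E[f^2]/\lfloor L/k\rfloor\le12k\eps.
\]
Let $q\coloneqq2\gamma/(\gamma+1)\in(1,2)$, so that $2(q-1)/(2-q)=\gamma-1$. Apply Lemma \ref{lem:mart} between generations $0$ and $L$, noting that $\Pi_0f=0$. By H\"older's inequality and \eqref{eq:expG},
\[
\bbE|Z_L[f]|^q\le16\sum_{k=1}^L\E[(\Pi_kf)^2]^{q/2}\,\E\big[\e^{(\gamma-1)G_k}\big]^{1-q/2}\le C\eps^{q/2}\sum_{k\ge1}k^{q/2}m(\gamma)^{k(1-q/2)}.
\]
The series converges. Thus $\bbE|Z_L[f]|\le C\sqrt\eps$, and \eqref{eq:rate} follows.

\medskip\noindent\textbf{Step 4:} \emph{The converse.}

Assume \eqref{A1} and $\E|\zeta|<\infty$. Then $c>0$ by Lemma \ref{lem:finite}. If $\bbE[W_1^\gamma]<\infty$ for some $\gamma>1$, then $m(\gamma)<\infty$ and $m$ has right derivative $-c$ at $1$. So \eqref{A2} holds with a possibly smaller $\gamma$.

Hence, if \eqref{A2} fails, then $\E[\e^{\lambda\eta}]=\bbE[W_1^{1+\lambda}]=\infty$ for all $\lambda>0$. In that case $\log\Prob(\eta>n)=o(n)$ along a subsequence. Along it put
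\[
g_n\coloneqq\frac1{n\Prob(\eta>n)}\sum_{k=1}^n\1\{\eta_k>n\},
\]
and put $g_n\coloneqq1$ for all other $n$. This sequence is admissible. Along the subsequence, $\Prob_n$ is the law of an i.i.d.\ sequence in which the term with a uniformly chosen index $\kappa$ is conditioned on $\eta_\kappa>n$. Then $\Lambda_n>n-S_{\kappa-1}$. By the law of large numbers, this exceeds $n/2$ with probability at least $\min\{1,1/(4c)\}-o(1)$. By Theorem \ref{thm:main}(c), $Z_n[g_n]$ does not converge to $W$ in $L^1$. \qed

\section{Proofs of Proposition \ref{prop:constant} and Corollary \ref{cor:count}}\label{sec:constant}
By Lemma \ref{lem:marginal}, a function that is uniformly integrable along an admissible sequence is integrable under $\Prob$.

\begin{proof}[Proof of Proposition \ref{prop:constant}(a)]
Since $\zeta^-\le\eta^+$ is integrable and $S_k\to\infty$, we have $c\in(0,\infty]$. Fix $\delta\in(0,c/2)$. Let $\zeta'_k$ be $\zeta_k$ truncated to $[-R,R]$, with partial sums $S'_k$, where $R$ is so large that $\E[\zeta'_1]>2\delta$. Put $Y_k\coloneqq(\eta_k-R)^+$. Then $\eta_k\le R+Y_k$ and $-\zeta_k\le-\zeta'_k+Y_k$, so
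\[
G_k\le R-S'_{k-1}+Y_1+\dots+Y_k.
\]
By Hoeffding's inequality, $\Prob(S'_k<2\delta k)$ decays exponentially in $k$. Lemma \ref{lem:pack} thus gives
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\Prob_n(S'_k<2\delta k\text{ for some }J\le k\le n)=0.
\]
The averages of an exchangeable sequence form a reverse martingale. So Doob's inequality gives
\[
\Prob_n(Y_1+\dots+Y_k>\delta k\text{ for some }k\le n)\le\E_n[Y_1]/\delta.
\]
Outside these two events, $G_k\le R+2\delta$ for all $J<k\le n$. For fixed $J$, the law of $\Lambda_J$ under $\Prob_n$ converges. Therefore
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\Prob_n(\Lambda_n>K)\le\delta^{-1}\limsup_{n\to\infty}\E_n[(\eta_1-R)^+].
\]
Let $R\to\infty$ and apply Theorem \ref{thm:main}(c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}(b)]
Since $\E[\zeta^+]<\infty$ and $S_k\to\infty$, we have $0<c<\infty$. Let $I_n\coloneqq\min_{1\le k\le n}S_k$ and $I_\infty\coloneqq\inf_{k\ge1}S_k$. We use the following form of the ballot theorem (cf.\ \cite{Tak67}):
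\begin{equation}\label{eq:ballot}
\E_n[I_n^+]=\E_n[S_n^+]/n.
\end{equation}
To see it, extend the steps periodically. If $S_n>0$, let $\ell_i\coloneqq\min_{t\ge i}S_t$. Then
\[
\Big(\min_{1\le k\le n}(S_{i+k}-S_i)\Big)^+=\ell_{i+1}-\ell_i,
\]
and these terms sum over a period to $S_n$. If $S_n\le0$, the left-hand side vanishes for every $i$. Exchangeability now gives \eqref{eq:ballot}. For the constant density, letting $n\to\infty$ in \eqref{eq:ballot} yields $\E[I_\infty^+]=c$.

We claim that
\begin{equation}\label{eq:positive}
\lim_{K\to\infty}\limsup_{n\to\infty}\Prob_n(I_n\ge0,\ \Lambda_n>K)=0.
\end{equation}
Let $\eps>0$. Apply Lemma \ref{lem:gap} with $K=0$ to the sequence $(\zeta_k,-\zeta_k)$, for which the role of $G_k$ is played by $-S_k$. As in \eqref{eq:gap}, there is $\delta>0$ such that, for all large $J$,
\[
\limsup_{n\to\infty}\Prob_n(I_n\ge0,\ S_k<\delta k\text{ for some }J<k\le n)\le\eps.
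\]
By the union bound and exchangeability,
\[
\Prob_n(\zeta_k+\eta_k>\delta k\text{ for some }J<k\le n)\le\delta^{-1}\E_n[(\zeta_1+\eta_1-\delta J)^+],
\]
and the upper limit of the right-hand side is at most $\eps$ for large $J$. On $\{I_n\ge0\}$ and outside these two events, $G_k=\zeta_k+\eta_k-S_k\le0$ for all $J<k\le n$. As the law of $\Lambda_J$ under $\Prob_n$ converges, \eqref{eq:positive} follows.

Fix $t>0$ and $K\ge0$. Since $S_k\ge-G_k$, \eqref{eq:gap} gives
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\Prob_n(\Lambda_n\le K,\ I_n\le t<I_L)=0.
\]
Use \eqref{eq:split} with $\psi=\1\{I_L>t\}$ and $\varphi_n=1$, and let $L\to\infty$. Because the infimum $I_\infty$ is attained, we obtain
\[
\Prob_n(I_n>t,\ \Lambda_n\le K)-\pi_n\Prob(I_\infty>t,\ \Lambda_\infty\le K)\longrightarrow0.
\]
Letting $K\to\infty$ and using \eqref{eq:positive} gives $\Prob_n(I_n>t)-\pi_n\Prob(I_\infty>t)\to0$. Since $I_n^+\le\zeta_1^+$, uniform integrability allows us to integrate over $t>0$. Hence $\E_n[I_n^+]-\pi_nc\to0$, and \eqref{eq:ballot} completes the proof.
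\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
For $z\in\R$ let $\alpha(z)\coloneqq\inf_{\lambda\ge0}(\lambda z+\log m(\lambda))$, and write $\alpha\coloneqq\alpha(x)$. The lower bound on $x$ implies $x>\operatorname{ess\,inf}X$. So the infimum defining $\alpha$ is attained, and the concave function $\alpha(\cdot)$ is continuous at $x$. The lower bound on $x$ also gives $\alpha>0$, and $x<\bbE[X]$ forces the minimizer $\theta$ to be positive. Cram\'er's theorem in $\R$ \cite[Section 2.2.1]{DZ98} states that $\frac1n\log\bbE[N_n(zn)]\to\alpha(z)$ for all $z$. By monotonicity and continuity,
\begin{equation}\label{eq:cramer}
\bbE[N_n(y_n)]=\e^{\alpha n+o(n)}.
\end{equation}

Replace $X$ by $\theta X+\log m(\theta)$ and $y_n$ by $\theta y_n+n\log m(\theta)$. This leaves $N_n(y_n)$ unchanged. From now on $m(1)=1$, $y_n/n\to\alpha$ and $W=W(\theta)$, and the constant in the corollary is $\alpha/c$. We have $\E[\e^\zeta]=\bbE[N]<\infty$. Minimality of $\theta$ gives $\log\E[\e^{s\zeta}]\ge s\alpha$ for $s\in(0,1]$. Letting $s\downarrow0$ shows that $\alpha\le c<\infty$.

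Let $\Sigma\coloneqq\e^\eta-\e^{-\zeta}$ be the weight of the siblings. In the present model $\Sigma$ is independent of $\zeta$ under $\Prob$. Jensen's inequality, applied conditionally on the size-biased number of children, gives
\[
\E[\log(1+\Sigma)]\le\bbE[N\log(1+N)]/\bbE[N]<\infty.
\]
Moreover,
\[
\eta^+\le\zeta^-+\log(1+\Sigma),\qquad\zeta+\eta\le\zeta^++\log(1+\Sigma).
\]
The first inequality gives $\bbE[W_1\log_+W_1]<\infty$, so \eqref{A1} holds.

Let $g_n$ be the density of Example \ref{exa:densities}(b) with $y=y_n$. By \eqref{eq:cramer} the sequence is admissible. By \eqref{eq:DV},
\[
\E_n[(\zeta_1-R)^+]\le H(\Pi_1g_n)+\log\E\big[\e^{(\zeta-R)^+}\big].
\]
So $\zeta^+$ is uniformly integrable along $(g_n)$, by Lemma \ref{lem:marginal}. As $g_n$ depends only on the displacements, the law of $\Sigma$ is the same under $\Prob_n$ as under $\Prob$. Thus $\zeta+\eta$ is uniformly integrable along $(g_n)$ as well.

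Finally, $S_n\le y_n$ under $\Prob_n$, and by \eqref{eq:cramer} we have $\Prob_n(S_n\le(\alpha-\eps)n)\le\e^{-\eps n+o(n)}$ for every $\eps>0$. Hence $\E_n[S_n^+]/n\to\alpha$. Proposition \ref{prop:constant}(b) gives $\pi_n\to\alpha/c$, and Theorem \ref{thm:main}(a) completes the proof.
\end{proof}

\appendix
\section{Details on Remark \ref{rem:final}(a)}\label{app:sharp}
Assume \eqref{A2} and $\E[\zeta^2]<\infty$, and suppose that $D\coloneqq\sum_j(c-X_j)\e^{-X_j}$ is not almost surely zero. For small $t>0$ consider the symmetric density
\[
g\coloneqq\e^{-tS_n}/m(1+t)^n.
\]
A Taylor expansion of $\log m$ gives $H(g)\le Cnt^2$. As $t\downarrow0$ we have $(Z_1[\Pi_1g]-W_1)/t\to D$ almost surely. Conditioning on $\F_1$ and using Fatou's lemma, we find $t_0>0$ such that, for all $t\le t_0$ and all $n$,
\[
\bbE|Z_n[g]-W|\ge\bbE\big|Z_1[\Pi_1g]-W_1\big|\ge\tfrac t2\,\bbE|D|.
\]
So the two sides of \eqref{eq:rate} are of the same order throughout the range $n^{-1/2}\le t\le t_0$.

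For fixed small $t$ we have $H(g)=O(n)$, and $Z_n[g]$ is Biggins' martingale with parameter $1+t$. It converges in mean by the criterion quoted after \eqref{A1}. Its limit has mean one and, by the last display, differs from $W$. Hence the limit is not a multiple of $W$.

\end{document}
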